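\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}

\newcommand{\catd}{\mathcal{D}}
\newcommand{\catdb}{\catd_{\mathrm b}}
\newcommand{\catdf}{\catd^{\mathrm f}}
\newcommand{\catdfb}{\catd^{\mathrm f}_{\mathrm b}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\LL}{\mathbf{L}\Lambda}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
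\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cosupp}{\operatorname{co-supp}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\VE}{\operatorname{V}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\Rhat}{\widehat{R}^{\fa}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Colocalization over affine algebras]{Colocalization over Affine Algebras and a Conjecture of Gruson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated algebra over a field. For every finitely generated $R$-module $M$ and every prime $\p$, we determine which of the modules $\Ext^i_R(R_\p,M)$ are non-zero. The answer is read off from the local cohomology of $M_\p$ and the cardinality of the field. In particular, we prove Gruson's conjecture on extensions of a rational function field by its polynomial ring, and we find every term of the minimal pure-injective resolution of $R$. We also compute the co-support of every adically finite $R$-complex.
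\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In all that follows, $k$ is a field, $R$ is a commutative finitely generated $k$-algebra, and $\fa\subsetneq R$ is an ideal with completion $\Rhat$. Set $\gamma:=\max\{|k|,\aleph_0\}$ and
$$e:=\begin{cases}c+1&\text{if $\gamma=\aleph_c$ for an integer $c\geq0$,}\\ \infty&\text{if $\gamma\geq\aleph_\omega$.}\end{cases}$$
Complexes are indexed homologically and viewed in the derived category $\catd(R)$. Section~\ref{sec:background} collects the definitions and the results that we quote.

\

Sather-Wagstaff and Wicklein~\cite{SWafcc,SWscc} control complexes that are not homologically finite by means of two invariants, support and co-support. The first is governed by localization, and for finitely generated modules it is classical. The second, due to Benson, Iyengar, and Krause~\cite{BIK}, is governed by the \emph{colocalizations} $\RHom_R(R_\p,X)$. These are poorly understood even for $X=R$. The problem of computing the co-support of homologically finite complexes is raised in~\cite{SWscc} and pursued by Thompson~\cite{Tcosupp}. For the rings considered here, Nakamura~\cite{Nak} proves that $\cosupp_R(R)=\spec(R)$.

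Thus, if $R$ is a domain with fraction field $L$, then some module $\Ext^i_R(L,R)$ is non-zero. A conjecture of Gruson, recorded in~\cite{Nak}, predicts which one: for $R=k[x_1,\ldots,x_n]$ it should be the one with $i=\min\{e,n\}$, and no other. Our first result, contained in Theorem~\ref{thm:gruson}, proves this.

\begin{thm}\label{intro:gruson}
Assume that $R$ is a domain with fraction field $L$. Then
$$\Ext^i_R(L,R)\neq0\iff i=\min\{e,\dim(R)\}.$$
If $R$ is not a field, then the non-zero module has dimension $2^\gamma$ over $L$.
\end{thm}

The conjecture is classical when $k$ is countable or $n\leq1$. Gruson~\cite{Gru} shows that $\Ext^1_R(L,R)=0$ for $R=k[x_1,x_2]$ with $k$ uncountable. Nakamura~\cite{Nak} settles the cases $n=2$ and $|k|=\aleph_1$. To our knowledge, no case with $n\geq3$ and $|k|\geq\aleph_2$ was known. As a sample consequence, for $R=\mathbb C[x,y,z]$ one has $\Ext^2_R(L,R)\neq0$ if and only if the continuum hypothesis holds. This parallels Osofsky's computation~\cite{Os} of the projective dimension of $L$. Theorem~\ref{intro:gruson} also yields the minimal pure-injective resolution of every finitely generated $k$-algebra, multiplicities included; see Corollary~\ref{cor:pe}.

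Our main result treats all primes and all finitely generated modules at once. It is proved as Theorem~\ref{thm:coloc} below.

\begin{thm}\label{intro:coloc}
For each finitely generated $R$-module $M$ and each $\p\in\spec(R)$, one has
$$\{i\mid\Ext^i_R(R_\p,M)\neq0\}=\{\min\{e,\ j+\dim(R/\p)\}\mid\HH^j_{\p R_\p}(M_\p)\neq0\}.$$
\end{thm}

So, below degree $e$, colocalization sees exactly what local cohomology sees, and all remaining local cohomology is collected in degree $e$. When $\dim(R)\leq e$, this sharpens to a duality theorem for arbitrary $R_\p$-modules; see Corollary~\ref{cor:duality}.

The key to these results is the vanishing theorem of Section~\ref{sec:vanishing}. It rests on one observation: an extension class of a small module is defined over a small subfield of $k$, so it survives the evaluation of a variable at a sufficiently transcendental scalar.

In Section~\ref{sec:adic} we return to the adically finite complexes of~\cite{SWafcc,SWscc}. The case $\fa=0$ of the next result is due to Nakamura and Thompson~\cite{Nak,Tcosupp}. The general case is Theorem~\ref{thm:adic}.

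\begin{thm}\label{intro:adic}
Every $\fa$-adically finite $R$-complex $X$ satisfies
$$\cosupp_R(X)=\supp_R(\LL^{\fa}(X)).$$
In particular, $\cosupp_R(\RG_{\fa}(R))=\{\p\in\spec(R)\mid\p+\fa\neq R\}$.
\end{thm}

\section{Background}\label{sec:background}

In this section, $A$ and $B$ are commutative noetherian rings.

\subsection*{Derived Categories}
We write $\shift$ for the shift, and we set $\HH^i:=\HH_{-i}$ and $\Ext^i_A:=\HH^i\RHom_A$. The subscript in $\catdb(A)$ indicates bounded homology, and the superscript in $\catdf(A)$ indicates degree-wise finitely generated homology. The functors $\RG_{\fa}$ and $\LL^{\fa}$ are derived torsion and derived completion. The former is given by tensoring with the \v Cech complex on a generating sequence of $\fa$.

\begin{fact}\label{fact:adj}
Given a homomorphism $A\to B$ and complexes $X\in\catd(A)$ and $Z\in\catd(B)$, adjointness provides isomorphisms
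\begin{align*}
\RHom_A(X,Z)&\simeq\RHom_B(B\Lo_AX,Z)\\
\RHom_A(Z,X)&\simeq\RHom_B(Z,\RHom_A(B,X)).
\end{align*}
The second one has the following consequence. Let $M$ be an $A$-module such that $\Ext^i_A(B,M)=0$ for all $i<m$. Then for every $B$-module $N$ one has $\Ext^i_A(N,M)=0$ for all $i<m$, and
$$\Ext^m_A(N,M)\cong\Hom_B(N,\Ext^m_A(B,M)).$$
\end{fact}

\subsection*{Support and Co-support}

\begin{defn}
For $\p\in\spec(A)$ set $\kappa(\p):=A_\p/\p A_\p$. For $X\in\catd(A)$ set
\begin{align*}
\supp_A(X)&:=\{\p\mid\kappa(\p)\Lo_AX\not\simeq0\}\\
\cosupp_A(X)&:=\{\p\mid\RHom_A(\kappa(\p),X)\not\simeq0\}\\
\mu^i(\p,X)&:=\dim_{\kappa(\p)}\Ext^i_{A_\p}(\kappa(\p),X_\p).
\end{align*}
\end{defn}

\begin{fact}[\cite{BIK,FI,SWscc}]\label{fact:supp}
Let $X,Y\in\catd(A)$. Each of the sets $\supp_A(X)$ and $\cosupp_A(X)$ is empty if and only if $X\simeq0$, and
\begin{align*}
\supp_A(X\Lo_AY)&=\supp_A(X)\cap\supp_A(Y)\\
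\cosupp_A(\RHom_A(X,Y))&=\supp_A(X)\cap\cosupp_A(Y).
\end{align*}
A prime $\p$ is in $\supp_A(X)$ if and only if $\mu^i(\p,X)\neq0$ for some $i$. If $X\in\catdfb(A)$, then $\supp_A(X)$ is the usual closed support $\Supp_A(X)$. Also, $\supp_R(\RG_{\fa}(R))=\VE(\fa)$.
\end{fact}

\subsection*{Adic Finiteness}

\begin{defn}[\cite{SWscc}]
A complex $X\in\catdb(R)$ is \emph{$\fa$-adically finite} if $\supp_R(X)\subseteq\VE(\fa)$ and $\RHom_R(R/\fa,X)\in\catdf(R)$.
\end{defn}

\begin{fact}\label{fact:adic}
The $0$-adically finite complexes are the objects of $\catdfb(R)$. If $M\in\catdfb(R)$, then $\RG_{\fa}(M)$ is $\fa$-adically finite~\cite[Theorem~7.10]{SWscc}, and $\LL^{\fa}(\RG_{\fa}(M))\simeq\Rhat\otimes_RM$. If $X$ is $\fa$-adically finite, then $\LL^{\fa}(X)$, with its natural $\Rhat$-structure, belongs to $\catdfb(\Rhat)$ by~\cite[Theorem~1.3]{SWscc}, and $X\simeq\RG_{\fa}(\LL^{\fa}(X))$ in $\catd(R)$ by~\cite{AJL}.
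\end{fact}

\subsection*{Flat Modules}

\begin{fact}[\cite{Jen}]\label{fact:pd}
If $c$ is a non-negative integer, then a flat module with at most $\aleph_c$ generators and relations has projective dimension at most $c+1$. Hence $\pd_R(R_\p)\leq e$ for every $\p\in\spec(R)$.
\end{fact}

\begin{fact}[\cite{En84,En87}; see also~\cite{Nak}]\label{fact:pe}
Let $0\to A\to\PE^0(A)\to\PE^1(A)\to\cdots$ be the minimal pure-injective resolution of $A$. Then $\PE^i(A)\cong\prod_{\p\in\spec(A)}T^i_\p$, where $T^i_\p$ is the $\p$-adic completion of a free $A_\p$-module of rank $\dim_{\kappa(\p)}\Ext^i_{A/\p}(\kappa(\p),A/\p)$.
\end{fact}

\section{A Vanishing Theorem}\label{sec:vanishing}

We start with the specialization lemma behind all of our vanishing results. It is a cohomological relative of the fact that, over an uncountable field, a separately polynomial function is a polynomial; see Palais~\cite{Pal}, and compare Gruson's result in two variables~\cite{Gru}. For a $k$-vector space $W$ and $\lambda\in k$, we set $W[y]:=W\otimes_kk[y]$ and let $\epsilon_\lambda\colon W[y]\to W$ be evaluation at $y=\lambda$.

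\begin{lem}\label{lem:special}
Set $P:=k[x_1,\ldots,x_m]$. Let $\beta$ be an infinite cardinal, and let $U\subseteq P$ be a multiplicatively closed set with $|U|\leq\beta$. Fix an integer $i\geq0$, and consider the functor
$$F(-):=\Ext^i_P(U^{-1}P,P\otimes_k-)$$
on $k$-vector spaces. If $0\neq\xi\in F(W[y])$, then there are at most $\beta$ elements $\lambda\in k$ such that $F(\epsilon_\lambda)(\xi)=0$.
\end{lem}

\begin{proof}
Let $k_0\subseteq k$ be the subfield generated by the coefficients of the members of $U$, and set $P_0:=k_0[x_1,\ldots,x_m]$. The $P_0$-module $U^{-1}P_0$ has at most $\beta$ elements, so it has a free resolution $G$ in which every $G_j$ has at most $\beta$ elements. Define a functor on $k_0$-vector spaces by
$$F_0(-):=\HH^i(\Hom_{P_0}(G,P_0\otimes_{k_0}-)).$$
The complex $P\otimes_{P_0}G$ is a free resolution of $U^{-1}P$ over $P$, and $P\otimes_kW'\cong P_0\otimes_{k_0}W'$ for every $k$-vector space $W'$. Thus $F$ is the restriction of $F_0$ to $k$-vector spaces and $k$-linear maps.

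Represent $\xi$ by a cocycle $g\colon G_i\to P_0\otimes_{k_0}W[y]$, and fix a $k$-basis $\mathcal B$ of $W$. Each value of $g$ is a finite $k$-linear combination of elements $x^\alpha y^jb$ with $b\in\mathcal B$. Let $k_1$ be the field generated over $k_0$ by all the scalars that occur, so $|k_1|\leq\beta$. Let $W_1$ be the $k_1$-span of $\mathcal B$, and let $\iota\colon W_1[y]\to W[y]$ be the inclusion. Then $g$ takes its values in the $P_0$-submodule $P_0\otimes_{k_0}W_1[y]$, and it is a cocycle there. Hence $\xi=F_0(\iota)(\xi_1)$ for some $\xi_1\in F_0(W_1[y])$, and necessarily $\xi_1\neq0$.

Let $\lambda\in k$ be transcendental over $k_1$. The composition $\epsilon_\lambda\iota\colon W_1[y]\to W$ sends $\sum_bf_b(y)b$ to $\sum_bf_b(\lambda)b$, where $f_b\in k_1[y]$, so it is injective. An injective map of $k_0$-vector spaces has a left inverse. Therefore $F_0(\epsilon_\lambda\iota)$ is injective, and
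$$F(\epsilon_\lambda)(\xi)=F_0(\epsilon_\lambda\iota)(\xi_1)\neq0.$$
Since at most $\beta$ elements of $k$ are algebraic over $k_1$, the proof is complete.
\end{proof}

Next, we invert one family of polynomials in each variable. The families have increasing cardinalities, as in Osofsky's work~\cite{Os}, and each one kills one more Ext-module.

\begin{thm}\label{thm:vanish}
Set $P:=k[x_1,\ldots,x_n]$, and let $\q\in\spec(P)$. For every $P_\q$-module $N$ and every projective $P$-module $M$, one has
$$\Ext^i_P(N,M)=0\qquad\text{for all $i<\min\{e,n\}$.}$$
\end{thm}

\begin{proof}
Set $m:=\min\{e,n\}$; we may assume that $m\geq1$ and that $M$ is free. Set $P_j:=k[x_1,\ldots,x_j]$.

Claim: For $j=1,\ldots,m$ there is a multiplicatively closed set $U_j\subseteq P_j\smallsetminus\q$ with $|U_j|\leq\aleph_{j-1}$ such that
$$\Ext^i_{P_j}(U_j^{-1}P_j,P_j\otimes_kW)=0$$
for all $i<j$ and all $k$-vector spaces $W$.

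We argue by induction on $j$. One of the polynomials $x_1$ and $x_1-1$ is not in $\q$. Let $U_1$ be the set of its powers. No non-zero element of a free $P_1$-module is divisible by all of these, which gives the case $j=1$.

Assume that $U_j$ has been constructed and that $j<m$. Then $2\leq j+1\leq e$, so $|k|\geq\aleph_j$. Set $y:=x_{j+1}$ and $Q:=P_{j+1}=P_j[y]$. At most one polynomial $y-\lambda$ lies in $\q$, so there is a set $\Lambda\subseteq k$ of cardinality $\aleph_j$ such that $y-\lambda\notin\q$ for all $\lambda\in\Lambda$. Let $U_{j+1}$ be the multiplicatively closed set generated by $U_j$ and these polynomials.

Write $F^i(-):=\Ext^i_{P_j}(U_j^{-1}P_j,P_j\otimes_k-)$. Since $Q\otimes_kW\cong P_j\otimes_kW[y]$, Fact~\ref{fact:adj} gives
$$\Ext^i_Q(U_j^{-1}Q,Q\otimes_kW)\cong F^i(W[y]).$$
Here $y$ acts on the right through its action on $W[y]$. These modules vanish for $i<j$ by the induction hypothesis. As $U_{j+1}^{-1}Q$ is a $U_j^{-1}Q$-module, Fact~\ref{fact:adj} shows that $\Ext^i_Q(U_{j+1}^{-1}Q,Q\otimes_kW)=0$ for $i<j$, and that
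$$\Ext^j_Q(U_{j+1}^{-1}Q,Q\otimes_kW)\cong\Hom_Q(U_{j+1}^{-1}Q,F^j(W[y])).$$
Let $\xi$ be in the image of a homomorphism $U_{j+1}^{-1}Q\to F^j(W[y])$. For each $\lambda\in\Lambda$, the element $\xi$ is divisible by $y-\lambda$. Since $\epsilon_\lambda$ vanishes on $(y-\lambda)W[y]$, it follows that $F^j(\epsilon_\lambda)(\xi)=0$. We have $|\Lambda|>\aleph_{j-1}$, so Lemma~\ref{lem:special} with $\beta=\aleph_{j-1}$ forces $\xi=0$. Thus the displayed Hom-module is zero, and the claim is established.

The module $M$ is free over $P_m$, so the claim yields
$$\Ext^i_P(U_m^{-1}P,M)\cong\Ext^i_{P_m}(U_m^{-1}P_m,M)=0$$
for $i<m$. Since $N$ is a $U_m^{-1}P$-module, Fact~\ref{fact:adj} gives the result.
\end{proof}

\begin{cor}\label{cor:cm}
Let $A$ be a finitely generated Cohen--Macaulay $k$-algebra all of whose irreducible components have dimension $j$, and let $\p\in\spec(A)$. For every $A_\p$-module $N$, one has $\Ext^i_A(N,A)=0$ for all $i<\min\{e,j\}$.
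\end{cor}

\begin{proof}
Let $P\subseteq A$ be a Noether normalization, and set $\q:=\p\cap P$. Our assumptions imply that $A$ is projective over $P$. Hence $\Ext^i_A(A\otimes_PP_\q,A)\cong\Ext^i_P(P_\q,A)=0$ for $i<\min\{e,j\}$, by Theorem~\ref{thm:vanish}. Now apply Fact~\ref{fact:adj} to the $A\otimes_PP_\q$-module $N$.
\end{proof}

\section{Fraction Fields and Residue Fields}\label{sec:fields}

This section contains Theorem~\ref{intro:gruson} from the introduction and its first applications.

\begin{notn}\label{notn:delta}
Let $K$ be the fraction field of $P=k[x_1,\ldots,x_n]$. We have $\Ext^i_P(K,P)=0$ for $i<\min\{e,n\}$ by Theorem~\ref{thm:vanish}. The same holds for $i>\min\{e,n\}$, by Fact~\ref{fact:pd} and because $P$ has global dimension $n$. Let $\delta_n$ be the dimension over $K$ of the one remaining module. Note that $\delta_0=1$.
\end{notn}

\begin{lem}\label{lem:domain}
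Let $A$ be a finitely generated $k$-domain of dimension $n$ with fraction field $L$, and let $M$ be a finitely generated $A$-module of rank $r$. Then $\Ext^i_A(L,M)$ is zero for $i\neq\min\{e,n\}$, and it has dimension $r\delta_n$ over $L$ for $i=\min\{e,n\}$.
\end{lem}

\begin{proof}
Let $P\subseteq A$ be a Noether normalization with fraction field $K$, and set $s:=\min\{e,n\}$. We have $L\simeq A\Lo_PK$, which explains the first isomorphism below.
\begin{align*}
\RHom_A(L,M)&\simeq\RHom_P(K,M)\\
&\simeq\RHom_P(K,P)\Lo_PM\\
&\simeq\shift^{-s}(K^{(\delta_n)}\otimes_PM)
\end{align*}
The second one holds because $M$ has a finite resolution by finitely generated projective $P$-modules, and the third one is from Notation~\ref{notn:delta}. The last module has dimension $r\delta_n[L:K]$ over $K$, and $[L:K]$ is finite.
\end{proof}

The inequality $\delta_n\neq0$ is Nakamura's theorem~\cite{Nak}. The next proof is independent of that result and gives the exact value.

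\begin{lem}\label{lem:delta}
For all $n\geq1$, one has $\delta_n=2^\gamma$.
\end{lem}

\begin{proof}
Let $P$ and $K$ be as in Notation~\ref{notn:delta}, so $|P|=|K|=\gamma$. The module $K$ has a free resolution with ranks at most $\gamma$, so $\delta_n\leq\gamma^\gamma=2^\gamma$. For the reverse inequality, note that a $K$-vector space with at least $2^\gamma$ elements has dimension at least $2^\gamma$.

Assume first that $n=1$. There is an exact sequence
$$0\to K\to\Hom_P(K,K/P)\to\Ext^1_P(K,P)\to0.$$
The module $K/P$ is a direct sum of $\gamma$ non-zero modules, one for each maximal ideal of $P$, so it has at least $2^\gamma$ endomorphisms. These embed in the middle term, and hence $\delta_1\geq2^\gamma$.

Assume now that $n\geq2$. Set $\m:=(x_1,\ldots,x_n)P$ and $E:=\HH^n_\m(P)$, which is the injective hull of $P/\m$. The polynomials $f=x_2-g(x_1)$ with $g\in x_1k[x_1]$ form a set of $\gamma$ pairwise non-associate prime elements of $\m$. By unique factorization, the classes of the fractions $1/f$ give an embedding $\bigoplus_fP/fP\hookrightarrow K/P$. Thus the submodule $\Hom_P(K/P,E)$ of $\Hom_P(K,E)$ maps onto $\prod_f\Hom_P(P/fP,E)$. Every factor of this product is non-zero, so $\dim_K\Hom_P(K,E)\geq2^\gamma$.

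On the other hand, $\shift^{-n}E$ is quasiisomorphic to the \v Cech complex on $x_1,\ldots,x_n$. This complex is built from $2^n$ rings $P_u$, where $u$ is a monomial. Each of these is a finitely generated $k$-domain of dimension $n$ with fraction field $K$. By Lemma~\ref{lem:domain}, the total homology of $\RHom_P(K,P_u)\simeq\RHom_{P_u}(K,P_u)$ has dimension $\delta_n$. The long exact sequences for the hard truncations of the \v Cech complex now show that $\dim_K\Hom_P(K,E)\leq2^n\delta_n$. We conclude that $\delta_n\geq2^\gamma$.
\end{proof}

For $\p\in\spec(R)$, set $e(\p):=\min\{e,\dim(R/\p)\}$. Set $\delta(\p):=1$ if $\p$ is maximal, and $\delta(\p):=2^\gamma$ otherwise. Theorem~\ref{intro:gruson} is the special case $\fa=\p=0$ and $X=R$ of the next result.

\begin{thm}\label{thm:gruson}
Let $X$ be an $\fa$-adically finite $R$-complex, and let $\p\in\VE(\fa)$. For each $i\in\mathbb Z$, one has
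$$\dim_{\kappa(\p)}\Ext^i_R(\kappa(\p),X)=\delta(\p)\cdot\mu^{i-e(\p)}(\p,X).$$
\end{thm}

\begin{proof}
Set $A:=R/\p$ and
$$Y:=\RHom_R(A,X)\simeq\RHom_{R/\fa}(A,\RHom_R(R/\fa,X)).$$
The modules $\HH^j(Y)$ vanish for $j\ll0$, and they are finitely generated over $A$ by adic finiteness. Localizing at $\p$, we see that $\HH^j(Y)$ has rank $\mu^j(\p,X)$. Fact~\ref{fact:adj} yields a convergent spectral sequence
$$\Ext^a_A(\kappa(\p),\HH^j(Y))\implies\Ext^{a+j}_R(\kappa(\p),X).$$
By Lemma~\ref{lem:domain}, it is concentrated in the column $a=e(\p)$. The formula now follows from Lemmas~\ref{lem:domain} and~\ref{lem:delta}.
\end{proof}

The next result follows from the same two lemmas and Fact~\ref{fact:pe}. For uncountable $k$, the primes occurring in each term were previously known when $|k|=\aleph_1$ or $\dim(R)\leq2$; see~\cite{Nak}.

\begin{cor}\label{cor:pe}
The minimal pure-injective resolution of $R$ has terms
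$$\PE^i(R)\cong\prod_{e(\p)=i}T_\p$$
where $T_\p$ is the $\p$-adic completion of a free $R_\p$-module of rank $\delta(\p)$. In particular, each prime ideal of $R$ occurs in exactly one term. \qed
\end{cor}

\section{Colocalization and Local Cohomology}\label{sec:coloc}

Here we prove Theorem~\ref{intro:coloc}, by combining the preceding sections with duality over a polynomial ring.

\begin{notn}\label{notn:theta}
Fix $\p\in\spec(R)$, and set $d:=\dim(R/\p)$. Write $R$ as a quotient of $P=k[x_1,\ldots,x_n]$, and let $\q\subseteq P$ be the preimage of $\p$. For a $P$-complex $N$, set
$$\Theta(N):=\RHom_P(N_\q,\shift^nP)\qquad\text{and}\qquad\Theta^a(N):=\HH^a(\Theta(N)).$$
\end{notn}

\begin{lem}\label{lem:theta}
Let $N$ be a finitely generated $P$-module with $\dim(N)\leq j$, where $0\leq j\leq n$.
\begin{enumerate}[\rm(a)]
\item\label{theta:a} One has $\Theta^a(N)=0$ unless $\min\{0,e-j\}\leq a\leq0$.
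\item\label{theta:b} If $j\leq e$, then $\Theta^0(N)\neq0$ if and only if $N_\q\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $N_\q=0$, then $\Theta(N)\simeq0$, so assume that $N_\q\neq0$.

\eqref{theta:a} The vanishing for $a>0$ holds because $P$ has global dimension $n$. The annihilator of $N$ contains a $P$-regular sequence of length $n-j$. Let $A$ be the quotient of $P$ by this sequence. Then $A$ is Cohen--Macaulay, its components have dimension $j$, and $\RHom_P(A,\shift^nP)\simeq\shift^jA$. Fact~\ref{fact:adj} gives $\Theta^a(N)\cong\Ext^{j+a}_A(N_\q,A)$. By Corollary~\ref{cor:cm}, this vanishes when $j+a<\min\{e,j\}$.

\eqref{theta:b} Part~\eqref{theta:a} shows that $\Theta^0$ is exact on finitely generated modules of dimension at most $j$. Thus $\Theta^0(N/\q N)$ embeds in $\Theta^0(N)$. Since $(N/\q N)_\q$ is a non-zero $\kappa(\q)$-vector space, it suffices to show that $\Ext^n_P(\kappa(\q),P)\neq0$. We have $d\leq j\leq e$, so $e(\q)=d$. Also, $\mu^{n-d}(\q,P)=1$ because $P_\q$ is regular of dimension $n-d$. Hence Theorem~\ref{thm:gruson} over $P$ gives the required non-vanishing.
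\end{proof}

The three parts of the next result together are equivalent to Theorem~\ref{intro:coloc}, since $\dim(M_\p)$ is the largest $j$ with $\HH^j_{\p R_\p}(M_\p)\neq0$.

\begin{thm}\label{thm:coloc}
Let $M$ be a finitely generated $R$-module.
\begin{enumerate}[\rm(a)]
\item\label{coloc:a} For $i<e$, one has $\Ext^i_R(R_\p,M)\neq0$ if and only if $\HH^{i-d}_{\p R_\p}(M_\p)\neq0$.
\item\label{coloc:b} If $e<\infty$, then $\Ext^e_R(R_\p,M)\neq0$ if and only if $\dim(M_\p)+d\geq e$.
\item\label{coloc:c} For $i>e$, one has $\Ext^i_R(R_\p,M)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part~\eqref{coloc:c} is Fact~\ref{fact:pd}. For the other parts, we have $\RHom_R(R_\p,M)\simeq\RHom_P(P_\q,M)$ by Fact~\ref{fact:adj}, so we may assume that $R=P$ and $\p=\q$.

Set $M^\dagger:=\RHom_P(M,\shift^nP)$ and
$$K^j(M):=\HH_j(M^\dagger)=\Ext^{n-j}_P(M,P).$$
This module has dimension at most $j$, and it is zero unless $0\leq j\leq n$. Local duality over $P_\q$ says that
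\begin{equation}\label{eq:local}
K^j(M)_\q\neq0\iff\HH^{j-d}_{\q P_\q}(M_\q)\neq0.
\end{equation}
Biduality and adjointness yield $\RHom_P(P_\q,M)\simeq\Theta(M^\dagger)$. Thus there is a bounded spectral sequence
$$E_2^{a,j}=\Theta^a(K^j(M))\implies\Ext^{a+j}_P(P_\q,M)$$
with differentials $E_r^{a,j}\to E_r^{a+r,j-r+1}$.

By Lemma~\ref{lem:theta}\eqref{theta:a}, a non-zero term has either $a=0$, or else $a<0$ and $a+j\geq e$. A non-zero differential must start at a term with $a<0$, so it ends in total degree greater than $e$. It follows that $E_\infty^{0,i}=E_2^{0,i}$ for all integers $i\leq e$. For $i<e$, there is no other non-zero term of total degree $i$, so
$$\Ext^i_P(P_\q,M)\cong\Theta^0(K^i(M)).$$
Part~\eqref{coloc:a} now follows from Lemma~\ref{lem:theta}\eqref{theta:b} and~\eqref{eq:local}.

Assume for the rest of the proof that $e<\infty$. The same reasoning shows that
\begin{equation}\label{eq:top}
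K^e(M)_\q\neq0\implies\Ext^e_P(P_\q,M)\neq0.
\end{equation}
If $\dim(M_\q)+d<e$, then~\eqref{eq:local} gives $K^j(M)_\q=0$ for all $j\geq e$. So all terms of total degree $e$ vanish, and $\Ext^e_P(P_\q,M)=0$.

Conversely, assume that $\dim(M_\q)+d\geq e$. Then there is a prime $\fr\subseteq\q$ in $\Supp_P(M)$ such that $\dim(P/\fr)=\max\{d,e\}$. Set $\overline M:=M/\fr M$, which has support $\VE(\fr)$. The functor $\Ext^e_P(P_\q,-)$ is right exact by Fact~\ref{fact:pd}, so it suffices to prove that $\Ext^e_P(P_\q,\overline M)\neq0$.

If $d\geq e$, then $\fr=\q$, and $\overline M$ has positive rank over $P/\q$. In this case
$$\Ext^e_P(P_\q,\overline M)\cong\Ext^e_{P/\q}(\kappa(\q),\overline M)\neq0$$
by Lemmas~\ref{lem:domain} and~\ref{lem:delta}. If $d<e$, then $\overline M_\fr$ is a non-zero module of finite length over the regular local ring $P_\fr$ of dimension $n-e$. So $K^e(\overline M)_\fr\neq0$, and therefore $K^e(\overline M)_\q\neq0$. Now apply~\eqref{eq:top} to $\overline M$.
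\end{proof}

When the field is large enough, one obtains an affine counterpart of Serre duality. Note that the module $N$ below need not be finitely generated. Let $D:=\RHom_P(R,\shift^nP)$, a dualizing complex for $R$.

\begin{cor}\label{cor:duality}
Assume that $\dim(R)\leq e$. Then $\RHom_R(R_\p,D)$ is isomorphic to an injective cogenerator $J$ of the category of $R_\p$-modules. For every $R_\p$-module $N$ and every finitely generated $R$-module $M$, there are isomorphisms
$$\Ext^i_R(N,M)\cong\Hom_{R_\p}(\HH_i(N\Lo_R\RHom_R(M,D)),J).$$
\end{cor}

\begin{proof}
For each finitely generated $R$-module $M'$, adjointness gives
$$\RHom_R(M',\RHom_R(R_\p,D))\simeq\Theta(M').$$
By Lemma~\ref{lem:theta}\eqref{theta:a}, this has homology only in degree $0$. The case $M'=R$ shows that $\RHom_R(R_\p,D)$ is isomorphic to an $R_\p$-module $J$. The general case shows that $J$ is injective, by Baer's criterion. Lemma~\ref{lem:theta}\eqref{theta:b} gives $\Hom_R(R/\p,J)\neq0$, so $J$ contains the injective hull of $\kappa(\p)$ and is a cogenerator. Finally, biduality and Fact~\ref{fact:adj} yield
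\begin{align*}
\RHom_R(N,M)&\simeq\RHom_R(N\Lo_R\RHom_R(M,D),D)\\
&\simeq\Hom_{R_\p}(N\Lo_R\RHom_R(M,D),J).\qedhere
\end{align*}
\end{proof}

For instance, if $P=k[x_1,\ldots,x_n]$ with $|k|\geq\aleph_{n-1}$, then every non-zero module $N$ over any local ring $P_\q$ has $\Ext^i_P(N,P)\neq0$ precisely for $i=n$.

\section{Co-support of Adically Finite Complexes}\label{sec:adic}

Theorem~\ref{thm:gruson} computes the part of the co-support of an $\fa$-adically finite complex that lies in $\VE(\fa)$. We reach the remaining primes through formal arcs. The first lemma is in the spirit of the change-of-rings results of~\cite{BIK} and~\cite[Section~5]{SWafcc}; we include the short argument.

\begin{lem}\label{lem:restrict}
Let $\varphi\colon R\to S$ be a homomorphism of commutative noetherian rings, with induced map $\varphi^*\colon\spec(S)\to\spec(R)$. For each $Z\in\catd(S)$, one has
$$\supp_R(Z)=\varphi^*(\supp_S(Z))\qquad\text{and}\qquad\cosupp_R(Z)=\varphi^*(\cosupp_S(Z)).$$
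\end{lem}

\begin{proof}
Let $\p\in\spec(R)$, and set $C:=S\Lo_R\kappa(\p)$. For $\fQ\in\spec(S)$, the complex $\kappa(\fQ)\Lo_SC\simeq\kappa(\fQ)\Lo_R\kappa(\p)$ is non-zero if and only if $\varphi^*(\fQ)=\p$. So $\supp_S(C)$ is the fiber of $\varphi^*$ over $\p$. Now apply Fact~\ref{fact:supp} to the isomorphisms $\kappa(\p)\Lo_RZ\simeq C\Lo_SZ$ and $\RHom_R(\kappa(\p),Z)\simeq\RHom_S(C,Z)$.
\end{proof}

The next lemma is a variant of Matsumura's computation~\cite{Mat} of the dimension of generic formal fibers.

\begin{lem}\label{lem:arc}
Let $T$ be a complete local domain of positive dimension that contains $k$ and has residue field finite over $k$. Let $A\subseteq T$ be a finitely generated $k$-subalgebra. Then there is a prime $\fP\subseteq T$ such that $\dim(T/\fP)=1$ and $\fP\cap A=0$.
\end{lem}

\begin{proof}
The ring $T$ is module finite over a power series subring $T_0=k[[t_1,\ldots,t_r]]$ with $r\geq1$. Choose equations of integral dependence over $T_0$ for finitely many generators of $A$. Let $A_0\subseteq T_0$ be the $k$-algebra generated by their coefficients $g_1,\ldots,g_s$. The domain $A_0[A]$ is integral over $A_0$, so a prime of $T$ that meets $A_0$ trivially also meets $A$ trivially. By lying over, it suffices to find a surjection $\sigma\colon T_0\to k[[t]]$ that is injective on $A_0$.

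Let $k_0\subseteq k$ be a countable subfield containing all coefficients of the series $g_i$, and consider the countable ring $A_1:=k_0[g_1,\ldots,g_s]$. Let $\Phi$ be the set of tuples $\phi=(\phi_2,\ldots,\phi_r)$ with entries in $tk_0[[t]]$. This is a complete metric space for the $t$-adic metric. For $0\neq g\in A_1$, the set $\Phi_g:=\{\phi\mid g(t,\phi)\neq0\}$ is open.

We show that $\Phi_g$ is dense. Given $\phi\in\Phi$, the series
$$h:=g(t_1,\phi_2(t_1)+t_2,\ldots,\phi_r(t_1)+t_r)$$
is non-zero, being the image of $g$ under an automorphism. Only finitely many monomials of $h$ are minimal under divisibility. For $b\gg0$, the substitution $t_j\mapsto t^{b^{j-1}}$ sends these monomials to distinct powers of $t$, so it does not annihilate $h$. This says that the tuple $(\phi_j+t^{b^{j-1}})_j$ is in $\Phi_g$, and these tuples converge to $\phi$ as $b\to\infty$.

By Baire's theorem, some $\phi$ belongs to every $\Phi_g$. Define $\sigma$ by $t_1\mapsto t$ and $t_j\mapsto\phi_j$ for $j\geq2$. A $k_0$-basis of $A_1$ spans $A_0$ over $k$. Its image under $\sigma$ is a $k_0$-linearly independent subset of $k_0[[t]]$, so it is $k$-linearly independent in $k[[t]]$. Hence $\sigma$ is injective on $A_0$.
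\end{proof}

We are now ready for Theorem~\ref{intro:adic}.

\begin{thm}\label{thm:adic}
If $X$ is an $\fa$-adically finite $R$-complex, then
$$\cosupp_R(X)=\supp_R(\LL^{\fa}(X)).$$
In particular, for each $M\in\catdfb(R)$ one has
$$\cosupp_R(\RG_{\fa}(M))=\{\p\in\Supp_R(M)\mid\p+\fa\neq R\}.$$
\end{thm}

\begin{proof}
Set $S:=\Rhat$ and $Y:=\LL^{\fa}(X)\in\catdfb(S)$ and $Z:=\RG_{\fa S}(Y)$. Fact~\ref{fact:adic} says that $Z\simeq X$ in $\catd(R)$. By Lemma~\ref{lem:restrict}, we need to show that $\cosupp_S(Z)$ and $\Supp_S(Y)$ have the same image in $\spec(R)$.

Let $\fQ\in\spec(S)$ be outside of $\Supp_S(Y)$. Some $s\notin\fQ$ annihilates $\HH(Y)$. As $Y$ has bounded homology, a power of $s$ acts as zero on $Y$ in $\catd(S)$, hence on $\RHom_S(\kappa(\fQ),Z)$. Since $s$ also acts invertibly on this complex, the complex is zero. Thus $\cosupp_S(Z)\subseteq\Supp_S(Y)$.

For the other containment, let $\fQ\in\Supp_S(Y)$, and let $\p$ be its contraction to $R$. We show that $\p\in\cosupp_R(X)$.

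Case 1: $\fa\subseteq\p$. Fact~\ref{fact:supp} gives $\p\in\supp_R(Y)\cap\VE(\fa)=\supp_R(X)$, so some number $\mu^j(\p,X)$ is non-zero. Theorem~\ref{thm:gruson} now implies that $\p\in\cosupp_R(X)$.

Case 2: $\fa\not\subseteq\p$. Choose a maximal ideal $\mathfrak N\supseteq\fQ$ of $S$. It contains $\fa S$, so $S/\mathfrak N$ is a quotient of $R/\fa$ and is finite over $k$. Let $T$ be the quotient of the $\mathfrak N$-adic completion of $S/\fQ$ by a minimal prime. By flatness of completion, we have inclusions $R/\p\subseteq S/\fQ\subseteq T$. The ideal $\fa T$ is non-zero and proper, so $\dim(T)\geq1$. Lemma~\ref{lem:arc} provides a one-dimensional quotient domain $V$ of $T$ such that $R/\p\to V$ is injective.

Since $\fa V\neq0$, the ring $V/\fa V$ has finite length, so $S$ maps onto it. As $S$ is $\fa$-adically complete and $V$ is $\fa$-adically separated, the map $S\to V$ is surjective. Its kernel $\fP$ contains $\fQ$ and contracts to $\p$. It remains to prove that $\fP\in\cosupp_S(Z)$.

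Let $F=\kappa(\fP)$ be the fraction field of $V$, and set $N:=\RHom_S(V,Y)$. The modules $\HH^j(N)$ are finitely generated over $V$ and vanish for $j\ll0$. We have $F\otimes_VN\not\simeq0$ because $\fP\in\Supp_S(Y)$. Fact~\ref{fact:adj} and tensor evaluation~\cite[Lemma~4.4(F)]{AF} for the \v Cech complex give
$$\RHom_S(F,Z)\simeq\RHom_V(F,\RG_{\fa V}(N)).$$
Since $V$ is a complete local domain of positive dimension, every finitely generated $V$-module $H$ is the Matlis dual of a torsion module $H'$. Thus $\Ext^i_V(F,H)$ is the Matlis dual of $\Tor^V_i(F,H')=0$, for all $i$. It follows that $\RHom_V(F,N)\simeq0$. Finally, $V$ is one-dimensional, so there is an exact triangle
$$\RG_{\fa V}(N)\to N\to F\otimes_VN\to.$$
Applying $\RHom_V(F,-)$, we find that $\RHom_S(F,Z)\simeq\shift^{-1}(F\otimes_VN)\not\simeq0$. This completes the proof of the first formula.

For the second one, Facts~\ref{fact:supp} and~\ref{fact:adic} now give
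$$\cosupp_R(\RG_{\fa}(M))=\supp_R(S)\cap\Supp_R(M).$$
By Lemma~\ref{lem:restrict}, the set $\supp_R(S)$ is the image of $\spec(S)$. The ring $S$ is flat over $R$, and its maximal ideals contract to the maximal ideals of $R$ that contain $\fa$. By going down, this image consists of the primes $\p$ with $\p+\fa\neq R$.
\end{proof}

\begin{disc}
Some hypothesis on the ring is needed in all three theorems of the introduction. If $A$ is a complete local domain of positive dimension with fraction field $L$, then $\RHom_A(L,A)\simeq0$, as in the preceding proof. We do not know whether Theorem~\ref{intro:gruson} holds for the local rings of algebraic varieties. The splitting used in Lemma~\ref{lem:special} is not available there.
\end{disc}

\end{document}
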